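\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\hh}{\widehat{h}_f}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bi}{\mathbf{i}}
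\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Dynamical Lehmer bounds and Galois groups]{The dynamical Lehmer conjecture for polynomials of Frobenius type, away from symmetric Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field, $d$ a power of a prime $p$, and $f\in\OK[x]$ a monic polynomial of degree $d$ that is
congruent to $x^d+c$ modulo $p$ and not conjugate to a power map or a signed Chebyshev polynomial. We show that a point
$\alpha$ of degree $D$ with infinite orbit has
$$\hh(\alpha)\ \ge\ \frac{c_1}{D}\exp\bigl(-c_2\sqrt{\log m}\bigr),$$
where $m\le D$ is the largest degree of an extension between $K$ and $K(\alpha)$ whose Galois group is the full
alternating or symmetric group. Mello's recent bound has $3D$ in place of $m$. Hence the dynamical Lehmer conjecture holds,
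with no loss, for all points that are solvable by radicals. For those among them with bounded ramification above $p$ we
even obtain $\hh(\alpha)\gg_\eps D^{-\eps}$. The conjecture for $f$ is reduced to points having an iterate with nearly
symmetric Galois group, and for these it remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a polynomial of degree $d\ge2$ over a number field $K$. For $\alpha\in\Kbar$ write $\alpha_n=f^{(n)}(\alpha)$,
and let $\hh(\alpha)=\lim_nd^{-n}h(\alpha_n)$ be the canonical height attached to the absolute logarithmic Weil height $h$.
It is positive precisely when $\alpha$ is \emph{wandering}, meaning that its orbit is infinite. According to the dynamical
Lehmer conjecture \cite[Conj.~3.25]{Sil}, all wandering points should satisfy
\begin{equation}\label{eq:lehmer}
\hh(\alpha)\ \ge\ \frac{c(f,K)}{D},\qquad D=[K(\alpha):K],
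\end{equation}
for some $c(f,K)>0$.

Call $f$ \emph{exceptional} if it is linearly conjugate over $\Kbar$ to $x^d$ or to $\pm$ a Chebyshev polynomial. In that
case \eqref{eq:lehmer} is the classical problem of Lehmer, and Dobrowolski \cite{Dob} proved it up to a power of $\log D$.
For certain hyperbolic postcritically finite polynomials, Habegger and Schmidt \cite{HS} proved $\hh(\alpha)\gg D^{-2}$.
Following Mello \cite{Mel}, we say that a monic $f\in\OK[x]$ has \emph{Frobenius shape at} a prime $p$ if $d$ is a power of
$p$ and $f\equiv x^d+c\pmod{p\OK[x]}$ for some $c\in\OK$. For all such $f$ and all wandering $\alpha$, he proved
\cite[Thm.~E]{Mel} that
\begin{equation}\label{eq:mello}
\hh(\alpha)\ \ge\ \frac{c_1}{D}\exp\bigl(-c_2\sqrt{\log3D}\bigr).
\end{equation}
In another direction, Ferraguti and Pagano \cite{FP} showed for every $f$ that $\hh$ is bounded away from zero on the
wandering points of the maximal abelian extension of $K$.

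We show that the exponential factor in \eqref{eq:mello} is needed only in the presence of a large alternating or symmetric
Galois group.

\begin{definition}\label{def:m}
An extension $E'/E$ of number fields, of degree $m$, is \emph{full} if $\Gal(\overline E/E)$ acts on the $m$ embeddings
of $E'$ over $E$ as $A_m$ or $S_m$. For $\alpha\in\Kbar$, let $m(\alpha)$ be the largest degree of a full extension $E'/E$
with $K\subseteq E\subseteq E'\subseteq K(\alpha)$.
\end{definition}

Thus $1\le m(\alpha)\le D$ and $m(\alpha_n)\le m(\alpha)$. If $\alpha$ is solvable by radicals over $K$, then
$m(\alpha)\le4$.

\begin{mainthm}\label{thm:main}
Let $f\in\OK[x]$ be non-exceptional and of Frobenius shape at $p$. There are $c_1,c_2>0$, depending only on $K$ and $f$,
such that for every wandering $\alpha\in\Kbar$ of degree $D$ over $K$,
$$\hh(\alpha)\ \ge\ \frac{c_1}{D}\exp\bigl(-c_2\sqrt{\log m(\alpha)}\bigr).$$
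In particular, \eqref{eq:lehmer} holds for all wandering points that are solvable by radicals over $K$.
\end{mainthm}

This applies to $x^2+c$ for all $c\in\OK\setminus\{0,-2\}$. Further classes of points satisfying \eqref{eq:lehmer} are
listed in \S\ref{sec:examples}.

We can be more precise about where \eqref{eq:lehmer} could fail. The fields $K(\alpha_n)$ decrease with $n$. Let $K_\infty$
be the smallest of them, and put $D_\infty=[K_\infty:K]$. Let $\Gamma$ be the group of linear polynomials over $\Kbar$ that
commute with an iterate of $f$. It is finite if $f$ is non-exceptional, and trivial for $x^2+c$ with $c\ne0$.

\begin{mainthm}\label{thm:structure}
Let $f$ be as in Theorem \ref{thm:main} and let $\eps>0$. There is $c>0$ with the following property. If $\alpha$ is
wandering and $\hh(\alpha)<c/D$, then there is a full extension $E'/E$ with $K\subseteq E\subseteq E'\subseteq K_\infty$ and
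$$[E':E]>D_\infty^{\,1-\eps},\qquad [K_\infty:E']\le|\Gamma|.$$
\end{mainthm}

We do not prove \eqref{eq:lehmer} in this remaining case. In particular, if the Galois group of $\alpha$ is $S_D$, then
Theorem \ref{thm:main} gives no more than \eqref{eq:mello}.

For points with little ramification one can go well beyond \eqref{eq:lehmer}. Fix a prime $\p\mid p$ of $K$, and let
$e_\p(\alpha)$ be the maximum of the ramification indices over $\QQ$ of the primes of $K(\alpha)$ dividing $\p$.

\begin{mainthm}\label{thm:power}
Let $f$ be as in Theorem \ref{thm:main} and let $\eps>0$. There is $c>0$ such that for every wandering $\alpha$ of degree
$D$,
$$\hh(\alpha)\ \ge\ \frac{c}{e_\p(\alpha)\,m(\alpha)\,D^{\eps}}.$$
\end{mainthm}

Neither the exponent of $e_\p(\alpha)$ nor that of $m(\alpha)$ can be lowered (\S\ref{sec:sharp}).

These results rest on a bound for several points at once. Let $F=(f,\dots,f)$ act on $\Aff^r$. For
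$\bx=(x^{(1)},\dots,x^{(r)})\in\Kbar^r$ put $\bx_n=F^{(n)}(\bx)$ and $\hh(\bx)=\sum_i\hh(x^{(i)})$. An irreducible
subvariety $V$ of $\Aff^r_{\Kbar}$ is \emph{periodic} if $F^{(n)}(V)=V$ for some $n\ge1$. We call $\bx$
\emph{independent} if no $\bx_n$ lies on a periodic subvariety other than $\Aff^r$.

\begin{mainthm}\label{thm:tuples}
Let $f\in\OK[x]$ have Frobenius shape at $p$, and let $r\ge1$ and $\eps>0$. There is $c>0$ such that every independent
$\bx\in\Kbar^r$ satisfies
$$\hh(\bx)\ \ge\ \frac{c}{\max_ie_\p(x^{(i)})}\,[K(\bx):K]^{-1/r-\eps}.$$
\end{mainthm}

The overall strategy is that of Amoroso and David \cite{AD}. They proved a bound with exponent $1/r$, up to logarithms, for
the Weil height on $\mathbb G_m^r$. Applying it to tuples of conjugates, they solved Lehmer's problem for generators of
Galois extensions. Amoroso and Masser \cite{AM} later obtained $D^{-\eps}$ for these numbers. Their arguments rely on lifts
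of Frobenius at many primes, whereas we have only one. We use instead Mello's observation that the Galois orbits of two late
iterates are congruent modulo a high power of $p$. This congruence can be read backwards in time as well as forwards, and as a
result a bounded number of iterates suffices for the zero estimate, with no descent.

Two more ingredients are needed to pass from Theorem \ref{thm:tuples} to a single point. The first is a lemma on primitive
permutation groups, which finds many conjugates of $\alpha$ in a field of small degree unless $m(\alpha)$ is large. It
depends on the classification of finite simple groups. A theorem of Medvedev and Scanlon \cite{MS} then shows that enough of
these conjugates are independent. The second is a reduction to points with almost all conjugates $\p$-adically close to
periodic points. It adapts the ramified clusters of \cite[\S8]{Mel} and costs a factor $\log2D_\infty$, which is absorbed by
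the power saving.

Sections \ref{sec:prelim} and \ref{sec:local} collect height estimates and local facts, and Section \ref{sec:reduction}
carries out the reduction. Theorem \ref{thm:tuples} is proved in Section \ref{sec:tuples}. Section \ref{sec:groups} contains
the group theory, Section \ref{sec:proofs} the proofs of Theorems \ref{thm:main}--\ref{thm:power}, and Section
\ref{sec:examples} some examples.

\section{Setting and preliminaries}\label{sec:prelim}

In this section we normalise $f$ and record the height inequalities used later.

From now on $f$ has Frobenius shape at $p$. Degrees and conjugates are taken over $K$ unless stated otherwise, and constants may depend
on $K$, $f$ and $\p$. We have $f^{(n)}\equiv x^{d^n}+f^{(n)}(0)\pmod p$, and $f$ permutes the finite field $\OK/\p$. After
replacing $f$ by an iterate we may therefore assume that
\begin{equation}\label{eq:normal}
f\equiv x^d\pmod\p,\qquad d\text{ is a power of }|\OK/\p|.
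\end{equation}
This does not affect the hypotheses of the theorems, nor $\hh$, $K_\infty$, $\Gamma$ or the notion of independence.

Let $v$ be a valuation of $\Kbar$ above $\p$ with $v(p)=1$. We write $\Pr$ for the Haar probability measure on
$\Gal(\Kbar/K)$, with variable $\sigma$, and put $\kappa=[K:\QQ]/\log p$.

For $z$ in a finite extension $E$ of $K$ we have
$$\hh(z)=\sum_w\frac{[E_w:\QQ_w]}{[E:\QQ]}\,\lambda_w(z),\qquad \lambda_w(z)=\lim_nd^{-n}\log^+|z_n|_w,$$
where $w$ runs over the places of $E$; see \cite[Ch.~3]{Sil}. As $f$ is monic and integral,
$\lambda_w=\log^+|\cdot|_w$ at the finite places. At the infinite places the two functions differ by $O(1)$.

Keeping only some of the places gives three lower bounds.

\begin{lemma}\label{lem:liouville}
Let $z\in\Kbar$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $z\ne0$ and $a>0$, then $a\Pr\bigl(v(\sigma z)\ge a\bigr)\le\kappa\,h(z)$.
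\item $\Pr\bigl(v(\sigma z)\le-1\bigr)\le\kappa\,\hh(z)$.
\item If $z$ is not an algebraic integer, then $\hh(z)\ge\log2/[K(z):\QQ]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The places above $\p$ contribute $\kappa^{-1}[K_\p:\QQ_p]\int\max\{0,-v(\sigma z)\}\,d\sigma$ to both $h(z)$ and $\hh(z)$,
and all other contributions are non-negative. This gives (b), and also (a) because $h(z)=h(1/z)$. For (c), a finite place
$w$ of $E=K(z)$ with $|z|_w>1$ has $[E_w:\QQ_w]\log|z|_w\ge\log2$.
\end{proof}

We use the basis of polynomials adapted to $f$ from \cite{BR,Bak} and \cite[\S4]{Mel}. If $i=\sum_ji_jd^j$ is written in
base $d$, put $B_i=\prod_j(f^{(j)})^{i_j}\in\OK[x]$, which is monic of degree $i$. For a multi-index
$\bi\in\ZZ_{\ge0}^r$, let $B_\bi(\bX)$ be the product of the corresponding polynomials in the variables $X_1,\dots,X_r$. The
$B_\bi$ with $|\bi|\le N$ form a basis of the polynomials of total degree at most $N$.

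In this basis, heights of values are controlled by $\hh$. Part (b) below is a case of Baker's inequality \cite{Bak};
compare \cite[\S5]{Mel}.

\begin{lemma}\label{lem:basis}
There are $C_1,C_2>0$ such that the following hold for all $N\ge1$.
\begin{enumerate}[label=\rm(\alph*)]
\item Let $A\ge1$ and $\Phi=\sum_{|\bi|\le N}a_\bi B_\bi$, with $a_\bi\in\ZZ$ and $|a_\bi|\le A$. For $\bx\in\Kbar^r$,
$$h(\Phi(\bx))\le\log A+rC_1\log2N+N\hh(\bx).$$
\item If $\Sigma$ is a $\Gal(\Kbar/K)$-stable set of $N$ algebraic integers, then
$$\sum_{x,y\in\Sigma,\ x\ne y}v(x-y)\ \le\ C_2N\Bigl(\log2N+\sum_{x\in\Sigma}\hh(x)\Bigr).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The digit sum of an integer $i\le N$ is $O(\log2N)$, and $\lambda_w(z_j)=d^j\lambda_w(z)$. Hence
$\log|B_i(z)|_w\le N\lambda_w(z)$ at finite places, and the same holds up to $O(\log2N)$ at infinite places. Since $\Phi$
has at most $(2N)^r$ terms, summing over the places gives (a).

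For (b), let $\Delta=\det(B_i(x))_{0\le i<N,\,x\in\Sigma}$. It equals the Vandermonde determinant, so $\Delta^2\in K^\times$
and the left side of (b) is $v(\Delta^2)$. Expanding the determinant gives
$h(\Delta)\le\log N!+O(N\log2N)+N\sum_x\hh(x)$. Lemma \ref{lem:liouville}(a) gives $v(\Delta^2)\le2\kappa h(\Delta)$.
\end{proof}

\section{Local dynamics at \texorpdfstring{$\p$}{p}}\label{sec:local}

In this section we recall, with short proofs, how orbits approach periodic points $\p$-adically; compare \cite[\S6]{Mel}.

Let $G_\p\subset\Gal(\Kbar/K)$ be the decomposition group of $v$ and $I_\p$ its inertia subgroup. By \eqref{eq:normal} we
can fix $\varphi\in G_\p$ inducing $\xi\mapsto\xi^d$ on the residue field $\overline\FF_p$. Put $e_0=e(\p|p)$. For
$x\in\Kbar$ let $e_x$ be the ramification index of $K_\p(x)/\QQ_p$. The orbit $I_\p x$ has $e_x/e_0$ elements, and
$e_\p(\alpha)=\max_\sigma e_{\sigma\alpha}\le e_0[K(\alpha):K]$.

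\begin{lemma}\label{lem:local}
Let $x\in\Kbar$ with $v(x)\ge0$.
\begin{enumerate}[label=\rm(\alph*)]
\item Exactly one periodic point $\eta=\eta(x)$ has the same reduction as $x$. It satisfies $\eta_n=\varphi^n(\eta)$ for all $n\ge0$.
\item $v(x_n-\eta_n)\ge\min\{d^n/e_x,1\}$ for all $n\ge0$.
\item If $v(x-\eta)\ge1$, then $v(x_n-\eta_n)\ge n+1$ for all $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge1$ the monic polynomial $f^{(n)}(X)-X$ reduces to the separable polynomial $X^{d^n}-X$. So reduction is a bijection
from the set of periodic points onto $\overline\FF_p$. The periodic points $\eta_n$ and $\varphi^n(\eta)$ have the same
reduction, which proves (a).

By uniqueness, every element of $G_\p$ that fixes $x$ also fixes $\eta$. Hence $\eta\in K_\p(x)$ and $v(x-\eta)\ge1/e_x$.
Frobenius shape gives $f(X+Y)-f(X)\in Y^d+pY\OK[X,Y]$. Therefore $s_n=v(x_n-\eta_n)$ satisfies
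$s_{n+1}\ge\min\{ds_n,s_n+1\}$, and (b) and (c) follow by induction.
\end{proof}

\begin{definition}
A point $x\in\Kbar$ is \emph{good} if $v(x)\ge0$ and $v(x-\eta(x))\ge1$. For $\alpha\in\Kbar$ put
$b(\alpha)=\Pr(\sigma\alpha\text{ is not good})$.
\end{definition}

Iterates of good points are good, so $b(\alpha_n)$ is non-increasing in $n$. For a point of small height, it becomes small once $d^n$
reaches the ramification index.

\begin{lemma}\label{lem:bad}
If $d^j\ge e_\p(\alpha)$, then $b(\alpha_j)\le\kappa\,\hh(\alpha_j)$.
\end{lemma}

\begin{proof}
Let $x$ be a conjugate of $\alpha$. If $v(x)\ge0$, then $x_j$ is good by Lemma \ref{lem:local}(b). Otherwise
$v(x_j)=d^jv(x)\le-d^j/e_x\le-1$. Now apply Lemma \ref{lem:liouville}(b).
\end{proof}

\section{Reduction to stable points}\label{sec:reduction}

In this section we replace a point of very small height by an iterate that is easier to handle. We call $\beta$
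\emph{stable} if $K(\beta_n)=K(\beta)$ for all $n$. Equivalently, every $f^{(n)}$ is injective on the conjugates of $\beta$.

\subsection{The degree stops dropping}
The divided difference in the next proof is taken from \cite[\S7]{Mel}. Combining it with Lemma \ref{lem:liouville} avoids a
separate treatment of periodic critical points.

\begin{lemma}\label{lem:stable}
There are an integer $\nu\ge1$ and $c_3>0$ such that, if $\alpha$ is wandering, $b(\alpha)\le1/4$ and $\hh(\alpha)<c_3$,
then $\alpha_\nu$ is stable.
\end{lemma}

\begin{proof}
Choose $C_3>0$ with $h(f'(z))\le d\,\hh(z)+C_3$ for all $z\in\Kbar$, and then $\nu>2\kappa(C_3+1)$. Choose
$c_3\le d^{-\nu-1}$ so that $d^\nu c_3\le\hh(z)$ for each of the finitely many wandering zeros $z$ of $f'$. Then
$f'(\alpha_\nu)$ is non-zero and has height at most $C_3+1$.

Suppose $K(\alpha_{n+1})\ne K(\alpha_n)$ for some $n\ge\nu$. Then $\alpha$ has a conjugate $\alpha'$ with
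$\alpha'_n\ne\alpha_n$ and $\alpha'_{n+1}=\alpha_{n+1}$. With probability at least $1/2$, both $x=\sigma\alpha$ and
$y=\sigma\alpha'$ are good; consider such a $\sigma$. Since $x_{n+1}=y_{n+1}$ and $\xi\mapsto\xi^d$ is injective on
$\overline\FF_p$, we have $\eta(x)=\eta(y)=:\eta$.

The polynomial $(f(X)-f(Y))/(X-Y)\in\OK[X,Y]$ vanishes at $(x_n,y_n)$ and takes the value $f'(\eta_n)$ at
$(\eta_n,\eta_n)$. Lemma \ref{lem:local}(c) therefore gives $v(f'(\eta_n))\ge\nu$. As
$\eta_n=\varphi^{n-\nu}(\eta_\nu)$, we get $v(f'(\eta_\nu))\ge\nu$, and then $v(f'(x_\nu))\ge\nu$ by Lemma
\ref{lem:local}(c) again. Thus $v(\sigma f'(\alpha_\nu))\ge\nu$ with probability at least $1/2$. Lemma
\ref{lem:liouville}(a) yields $\nu/2\le\kappa(C_3+1)$, a contradiction.
\end{proof}

\subsection{The cost of passing to an iterate}
Iterating may increase the product of the degree and the height. The cluster argument of \cite[\S8]{Mel} limits the increase
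to a logarithmic factor.

\begin{proposition}\label{prop:reduction}
For $0<\delta\le1/4$ there are $c_4,C_4>0$ with the following property. Every wandering $\alpha$ of degree $D$ with
$D\hh(\alpha)<c_4$ has an iterate $\beta$ that is a stable algebraic integer and satisfies $b(\beta)\le\delta$ and
\begin{equation}\label{eq:reduction}
D_\infty\hh(\beta)\ \le\ C_4\,D\hh(\alpha)\log2D_\infty.
\end{equation}
\end{proposition}

\begin{proof}
If $c_4$ is small, $\alpha$ is an algebraic integer by Lemma \ref{lem:liouville}(c). Let $j\ge0$ be minimal with
$\Pr(e_{\sigma\alpha}>d^j)\le\delta$, and let $H$ be the set of conjugates $x$ of $\alpha$ with $e_x>d^{j-1}$. Then
$|H|>\delta D$, including when $j=0$. In particular $d^j<de_0D$, so $\hh(\alpha_j)<de_0c_4$, which we may assume is less than
$c_3$. Lemma \ref{lem:local}(b) gives $b(\alpha_j)\le\delta$.

Put $n=j+\nu$ and $\beta=\alpha_n$. Then $b(\beta)\le\delta$, and $\beta$ is stable by Lemma \ref{lem:stable}, so its degree
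is $D_\infty$. With $\Pi=d^nD_\infty/D$ we have $D_\infty\hh(\beta)=\Pi\,D\hh(\alpha)$. It remains to show that
$\Pi\ll_\delta\log2D_\infty$.

By Galois equivariance, $f^{(n)}$ maps the conjugates of $\alpha$ onto the set $\Sigma$ of conjugates of $\beta$ with fibres
of size $D/D_\infty$. Let $x\in H$. All points of $I_\p x$ have the same reduction and the same ramification index. So
$f^{(n)}(I_\p x)$ has at least $e_xD_\infty/(e_0D)$ elements, and by Lemma \ref{lem:local}(b) their differences have
valuation at least $\min\{d^n/e_x,1\}$. Hence
$$\sum_{y\in\Sigma,\ y\ne x_n}v(x_n-y)\ \ge\ \frac{\min\{d^n,e_x\}D_\infty}{e_0D}-1\ \ge\ \frac{\Pi}{e_0d^{\nu+1}}-1.$$
At least $\delta D_\infty$ elements of $\Sigma$ have the form $x_n$ with $x\in H$, and all differences in $\Sigma$ are
integral. Lemma \ref{lem:basis}(b) now gives
$$\delta\Bigl(\frac{\Pi}{e_0d^{\nu+1}}-1\Bigr)\ \le\ C_2\bigl(\log2D_\infty+c_4\Pi\bigr).$$
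Taking $c_4\le\delta/(2C_2e_0d^{\nu+1})$ completes the proof.
\end{proof}

\subsection{Mello's bound for stable points}
When $m(\alpha)$ is large we shall use the following case of \eqref{eq:mello}. For completeness we include its proof, which
is the argument of \cite[\S5]{Mel}.

\begin{lemma}\label{lem:mello}
There is $c_5>0$ such that every stable wandering algebraic integer $\beta$ of degree $D$ with $b(\beta)\le1/2$ satisfies
$D\hh(\beta)\ge\exp(-c_5\sqrt{\log2D})$.
\end{lemma}

\begin{proof}
Let $L\ge1$, and let $\Sigma$ consist of the conjugates of $\beta_L,\dots,\beta_{2L}$. These iterates have distinct
canonical heights, so $\Sigma$ has $N=(L+1)D$ elements. Take a good conjugate $x$ of $\beta$ and distinct
$n,n'\in[L,2L]$. By Lemma \ref{lem:local}, both $x_n$ and $\varphi^{n-n'}(x_{n'})$ are congruent to $\eta(x)_n$ modulo
$p^L$. This produces at least $NL/2$ distinct ordered pairs in $\Sigma$, so Lemma \ref{lem:basis}(b) gives
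$$L^2/2\ \le\ C_2\bigl(\log2N+Nd^{2L}\hh(\beta)\bigr).$$
Take $L=\lceil a\sqrt{\log2D}\,\rceil$, with the constant $a$ so large that $L^2/2\ge C_2(\log2N+1)$ for all $D$. Then
$D\hh(\beta)\ge d^{-2L}/(L+1)\ge d^{-3L}$.
\end{proof}

\section{Independent tuples and the proof of Theorem \ref{thm:tuples}}\label{sec:tuples}

In this section we bound the height of an independent tuple. For $\bx\in\Kbar^r$, let $\omega(\bx)$ be the least degree of a
non-zero polynomial in $K[\bX]$ that vanishes at $\bx$. This is the obstruction index of \cite{AD}.

\subsection{Outline of the argument}
We look at a bounded number of consecutive iterates $\bx_k,\dots,\bx_{k+L}$, where $d^k$ is a small power of the degree of
$\bx$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Let $P$ be a polynomial of least possible degree $\omega$ that vanishes at one of them. Then $P$ is divisible by
$p^k$ at half of the conjugates of each of them.
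\item The box principle gives a polynomial $\Phi\in(P^T,p^{kT})$ of degree $O(\omega)$ with small coefficients, where $T$ is a
large constant. If $\hh(\bx)$ is too small, $\Phi$ vanishes at all these iterates.
\item An independent point cannot have many consecutive iterates on a hypersurface of nearly minimal degree.
\end{enumerate}

\subsection{The zero estimate}
The degree of a $K$-irreducible variety means the sum of the degrees of its geometric components. We need two standard facts.

The first is B\'ezout's inequality (see \cite[Prop.~3.3]{Phi}). If $Z\subset\Aff^r$ is defined by polynomials of degree at most
$N$, then its irreducible components of codimension $s$ have total degree at most $N^s$.

The second is Chardin's bound \cite{Cha}. If $V\subset\Aff^r$ is $K$-irreducible of codimension $s\ge1$, the polynomials of
degree at most $N$ restrict to a space of dimension at most $\binom{N+r-s}{r-s}\deg V$ on $V$. Since
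$\binom{N+r}r/\binom{N+r-s}{r-s}\ge((N+r)/r)^s$, a non-zero polynomial over $K$ of degree at most $r(\deg V)^{1/s}$ vanishes
on $V$. Thus
\begin{equation}\label{eq:chardin}
\omega(\bx)\ \le\ r\,(\deg V)^{1/s}\qquad\text{for all }\bx\in V(\Kbar).
\end{equation}
In particular $\omega(\bx)\le r[K(\bx):K]^{1/r}$.

The next proof follows the usual pattern of zero estimates \cite{Phi,AD}, with iterates of $F$ in place of translations or
isogenies.

\begin{lemma}\label{lem:zero}
For all integers $r,M\ge1$ there is $L=L(r,M,d)$ with the following property. Let $\bx\in\Kbar^r$ be independent, and put
$\omega=\min_{0\le n\le L}\omega(\bx_n)$. Then no non-zero $\Phi\in K[\bX]$ of degree at most $M\omega$ vanishes at all of
$\bx_0,\dots,\bx_L$.
\end{lemma}

\begin{proof}
Define $t_0=0$, $J_i=(rMd^{t_i})^r$, $t_{i+1}=t_i+J_i$ and $L=t_r$. Suppose that such a $\Phi$ exists. For $0\le t\le L$ let
$Z_t$ be the common zero set of $\Phi,\Phi\circ F,\dots,\Phi\circ F^{(t)}$. It contains $\bx_0,\dots,\bx_{L-t}$. Let
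$s(t)$ be the least codimension of a component of $Z_t$ passing through one of these points. The function $s$ is
non-decreasing with values in $\{1,\dots,r\}$, so $s(t_i)=s(t_{i+1})=:s$ for some $i<r$.

Choose a $K$-irreducible component $V$ of $Z_{t_{i+1}}$ of codimension $s$ that contains some $\bx_n$ with
$n\le L-t_{i+1}$. Let $0\le j\le J_i$. As $F$ is finite, $V_j=F^{(j)}(V)$ is closed and $K$-irreducible of codimension $s$.
It lies in $Z_{t_i}$ and contains $\bx_{n+j}$, where $n+j\le L-t_i$. By the definition of $s(t_i)$, it is a component of
$Z_{t_i}$. Moreover $\deg V_j\ge(\omega/r)^s$ by \eqref{eq:chardin}.

If the $V_j$ were distinct, B\'ezout's inequality would give $(J_i+1)(\omega/r)^s\le(d^{t_i}M\omega)^s$, contrary to the
choice of $J_i$. So two of them coincide, and the geometric components of $V$ have finite orbits under $F$. Then an iterate
of $\bx$ lies on a proper periodic subvariety, which is a contradiction.
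\end{proof}

\subsection{The auxiliary polynomial}
We now carry out steps (i) and (ii) for tuples with enough good conjugates.

\begin{proposition}\label{prop:tuples}
For $r\ge1$ and $\eps>0$ there is $c>0$ with the following property. Let $\bx\in\Kbar^r$ be independent with
$\sum_ib(x^{(i)})\le1/2$, and let $W\ge[K(\bx):K]^{1/r}$. Then $\hh(\bx)\ge cW^{-1-\eps}$.
\end{proposition}

\begin{proof}
For an integer $T\ge1$ put $M=r[K:\QQ]T^2$. Fix $T$ so large that
\begin{equation}\label{eq:T}
\frac T{2\kappa}\ \ge\ 1+\log p+rC_1\bigl(\log(rM)+\eps^{-1}\log d\bigr),
\end{equation}
and take $L=L(r,M,d)$ from Lemma \ref{lem:zero}. None of $T$, $M$, $L$ depends on $\bx$ or $W$. Put
$$k=\lceil\eps\log_d2W\rceil\ge1,\qquad \omega=\min_{k\le n\le k+L}\omega(\bx_n)\le rW,\qquad N=M\omega.$$
Let $\OO$ be the localisation of $\OK$ at $\p$. Choose $a\in[k,k+L]$ and $P\in\OO[\bX]$ of degree $\omega$, with some
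coefficient a unit, such that $P(\bx_a)=0$.

With probability at least $1/2$, all coordinates of $\by=\sigma\bx$ are good. For such $\by$, let $\boldsymbol\eta$ be the
tuple of periodic points with the same reduction, and let $n\ge k$. By Lemma \ref{lem:local}, both $\by_n$ and
$\varphi^{n-a}(\by_a)$ are congruent to $\boldsymbol\eta_n$ modulo $p^k$; here $n-a$ may be negative. The second point is a
conjugate of $\bx_a$, hence a zero of $P$. Therefore
\begin{equation}\label{eq:small}
v(P(\by_n))\ \ge\ k\qquad(n\ge k).
\end{equation}

Let $\OO[\bX]_{\le N}$ be the module of polynomials of degree at most $N$, which has rank $U=\binom{N+r}r$. By Gauss's
lemma, its quotient $Q$ by $P^T\OO[\bX]_{\le N-T\omega}$ is torsion-free, hence free. The rank of $Q$ is
$$U\Bigl(1-\prod_{i=1}^r\Bigl(1-\frac{T\omega}{N+i}\Bigr)\Bigr)\ \le\ \frac{rT}M\,U\ =\ \frac U{[K:\QQ]\,T}.$$
As $|\OO/p^{kT}\OO|\le p^{kT[K:\QQ]}$, the module $Q/p^{kT}Q$ has at most $p^{kU}$ elements. There are $(p^k+1)^U$
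polynomials $\sum_{|\bi|\le N}a_\bi B_\bi$ with integers $0\le a_\bi\le p^k$, so two of them have the same image in it.
Their difference $\Phi$ is non-zero and lies in the ideal $(P^T,p^{kT})$ of $\OO[\bX]$. Its coordinates in the basis
$B_\bi$ are integers of absolute value at most $p^k$.

Lemma \ref{lem:zero}, applied to $\bx_k$, gives $n\in[k,k+L]$ with $\Phi(\bx_n)\ne0$. By \eqref{eq:small} we have
$v(\sigma\Phi(\bx_n))\ge kT$ with probability at least $1/2$. Lemmas \ref{lem:liouville}(a) and \ref{lem:basis}(a) yield
$$\frac{kT}{2\kappa}\ \le\ k\log p+rC_1\log2N+Nd^n\hh(\bx).$$
Here $\log2N\le\log(rM)+\log2W\le k(\log(rM)+\eps^{-1}\log d)$. So \eqref{eq:T} forces $Nd^n\hh(\bx)\ge1$. The proposition
follows, since $N\le rMW$ and $d^n\le d^{L+1}(2W)^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tuples}]
Let $e=\max_ie_\p(x^{(i)})$ and $j=\lceil\log_de\rceil$, so that $\hh(\bx)\ge\hh(\bx_j)/(de)$. If
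$\hh(\bx_j)\ge1/(2\kappa)$ we are done. Otherwise Lemma \ref{lem:bad} shows that Proposition \ref{prop:tuples} applies to
$\bx_j$, with $W=[K(\bx):K]^{1/r}$.
\end{proof}

\section{Many conjugates in a small field}\label{sec:groups}

In this section we find tuples of conjugates for which the parameter $W$ of Proposition \ref{prop:tuples} is small.

\subsection{Primitive groups}
We use the classification of finite simple groups together with the following facts. Here $T$ is a non-abelian finite simple
group. If $T$ is classical, $V$ denotes its natural module, $\FF_q$ the field over which $V$ is defined, and $w$ the Witt
index of $V$. For linear groups we put $w=\dim V$. In all cases $\dim V\le2w+2$.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item We have $|\Out T|\le|T|$, and $|\Out T|=O(\log|V|)$ if $T$ is classical \cite[\S5.1]{KL}.
\item There is an absolute constant $C\ge1$ such that $|T|\le n^C$ whenever $T$ embeds in $S_n$ and is sporadic, of
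exceptional Lie type, or classical with $w\le4$. This follows from the orders and minimal degrees in
\cite[\S\S5.1--5.3]{KL}.
\item For $u\ge5$, proper subgroups of $\PSL_u(q)$ have index at least $q^{u-1}$ \cite[Thm.~5.2.2]{KL}. The same then holds
for $\SL_u(q)$, since a proper subgroup of this perfect group has proper image in $\PSL_u(q)$.
\item For $t\ge9$, a subgroup of $A_t$ of index less than $\binom t2$ contains a point stabiliser $A_{t-1}$
\cite[Thm.~5.2A]{DM}.
\end{enumerate}

In a symmetric group of large degree $n$, each additional fixed point costs a factor of about $n$ in the index. In every
other primitive group, suitably chosen fixed points are much cheaper.

\begin{lemma}\label{lem:group}
There is an absolute constant $C_5\ge1$, and for each $t\ge9$ an integer $n_0(t)$, with the following property. A primitive
permutation group $G$ of degree $n\ge n_0(t)$ that does not contain $A_n$ has a subgroup of index at most $n^{C_5t}$ with at
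least $\binom t2$ fixed points.
\end{lemma}

\begin{proof}
Implied constants in this proof are absolute. It is enough to find $X\le G$ with an orbit $Xx$ of size at least $\binom t2$
and with $[G:C_G(X)]\le n^{O(t)}$. Indeed, $C_G(X)\cap G_x$ then fixes every point of $Xx$.

Let $N=T_1\times\dots\times T_k$ be a minimal normal subgroup of $G$, with all $T_i$ isomorphic to a simple group $T$. It is
transitive, because $G$ is primitive. If $T$ is abelian, then $|N|=n$ and $T_i$ is cyclic, so $[G:C_G(T_i)]\le n$. If $T$ is
non-abelian, then $G$ permutes the $T_i$, and $k\le n$ because $|T|^k$ divides $n!$. In that case
\begin{equation}\label{eq:cent}
[G:C_G(X)]\ \le\ n\,|\Out T|\,[T_i:C_{T_i}(X)]\qquad\text{for }X\le T_i.
\end{equation}

\emph{Case 1: $T$ is abelian or $|T|\le n^C$.} Then $[G:C_G(T_i)]\le n^{O(1)}$ for every $i$, using (G1). A product $Y$ of
some of the $T_i$ is normal in $N$, so its orbits have equal size. If $Y$ is intransitive, some $T_i$ does not preserve
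$Yx$, and then $|YT_ix|\ge2|Yx|$. Hence a product $X$ of at most $t$ factors has an orbit of size at least
$\min\{n,2^t\}\ge\binom t2$, and this $X$ is as required.

Outside Case 1 we have $|T|>n_0(t)$, so $|T|$ may be assumed large in terms of $t$. By (G2), two cases remain.

\emph{Case 2: $T$ is classical and $w\ge5$.} For $5\le u\le w$ there is a standard action of $\SL_u(q)$ on
$V=V_1\oplus V_2$ that is trivial on $V_2$. In the linear case $V_1$ is the natural module of $\SL_u(q)$. In the other cases
$V_1$ is the sum of two totally singular $u$-spaces in duality, and $V_2=V_1^\perp$. Let $X_u\ne1$ be the image of $\SL_u(q)$
in $T_1$. By (G3), its non-trivial orbits have size at least $q^{u-1}$. Taking $u=w$ gives $|V|\le q^{2w+2}\le n^3$.

Now take $u=\min\{w,t\}$ and $X=X_u$. If $u=t$, then $q^{u-1}\ge2^{t-1}\ge\binom t2$. If $u=w<t$, then $q$ is large because
$|T|$ is large, and again $q^{u-1}\ge\binom t2$. Any element of the classical group that fixes $V_1$ pointwise and preserves
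$V_2$ commutes with $\SL_u(q)$. To ensure this it suffices to fix $2u$ vectors or, in the linear case, $u$ vectors and $u$
linear forms. So $[T_1:C_{T_1}(X)]\le|V|^{2u}\le n^{6t}$, and we conclude by \eqref{eq:cent} and (G1).

\emph{Case 3: $T=A_a$, where $t+2\le a\le n$.} For a set $J$ of letters let $A_J\le A_a$ be the alternating group on $J$.
If $|J|=t$, its centraliser in $A_a$ has index at most $a^t$. By \eqref{eq:cent}, the centraliser in $G$ of the copy of
$A_J$ in any $T_i$ has index at most $2n^{t+1}$. Fix a point $x$. We are done if the orbit of $x$ under one of these copies
has size at least $\binom t2$, so assume otherwise.

Fix $i$, and let $H\le A_a$ be the stabiliser of $x$ in $T_i$. By (G4), every $t$-set $J$ has a $(t-1)$-subset $J'$ with
$A_{J'}\le H$. Let $Y$ be a largest set with $A_Y\le H$, so $|Y|\ge t-1$. Suppose two letters lie outside $Y$, and form $J$
from them and $t-2$ letters of $Y$. Then $J'$ meets $Y$ without being contained in it, and
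$H\ge\langle A_Y,A_{J'}\rangle=A_{Y\cup J'}$, contradicting maximality. So $|Y|\ge a-1$. Also $H\ne T_i$, as $T_i$ is a
non-trivial normal subgroup of the transitive group $N$. Hence $H$ is the stabiliser of a letter $y_i$.

If $k=1$ this gives $n=a$ and $G\ge A_n$, which is excluded. So $k\ge2$. For $i=1,2$ choose a $t$-set $J_i\ni y_i$, let $X_i$
be the copy of $A_{J_i}$ in $T_i$, and put $X=X_1\times X_2$. The group $X_x\cap X_i\cong A_{t-1}$ is normal in $X_x$ and is
its own normaliser in $X_i$. It therefore equals the projection of $X_x$ to $X_i$. Thus $|Xx|=t^2$, while
$[G:C_G(X)]\le4n^{2t+2}$.
\end{proof}

\subsection{Conjugates of an algebraic number}
We apply the lemma to one step of a maximal chain of subfields.

\begin{proposition}\label{prop:conjugates}
For every $t\ge9$ there is $R$ with the following property. Each $\beta\in\Kbar$ of degree $D\ge R$ has a set $S$ of at least
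$\binom t2$ conjugates such that, for all $r$, any $r$ elements of $S$ generate an extension of $K$ of degree at most
$D^{C_5t}(R^2m(\beta))^r$.
\end{proposition}

\begin{proof}
Put $R=\max\{n_0(t),\binom t2\}$. In a maximal chain of fields from $K$ to $K(\beta)$, take the consecutive terms
$E\subset E'$ with $[K(\beta):E']<R\le[K(\beta):E]$, and put $n=[E':E]$. There is no field strictly between them, so
$\Gal(\Kbar/E)$ acts primitively on the $n$ embeddings of $E'$ over $E$.

If $n<R$ or $E'/E$ is full, let $S$ be the set of conjugates of $\beta$ over $E$. Then $R\le|S|\le Rn\le R^2m(\beta)$, and any
$r$ elements of $S$ generate a field of degree at most $[E:K]\,|S|^r$ over $K$.

Otherwise, Lemma \ref{lem:group} gives an extension $E''/E$ of degree at most $n^{C_5t}$ that contains the images of
$\binom t2$ of the embeddings. Extend each of these embeddings to $K(\beta)$, and let $S$ be the set of the resulting images
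of $\beta$. They are distinct, and each has degree less than $R$ over $E''$. The claim follows, since
$[E'':K]\le[E':K]^{C_5t}\le D^{C_5t}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:structure} and \ref{thm:power}}\label{sec:proofs}

In this section $f$ is non-exceptional. We use the theorem of Medvedev and Scanlon \cite{MS} in the form stated in
\cite[\S2]{GN}: every periodic subvariety is defined by equations of the forms $X_i=\zeta$, with $\zeta$ periodic, and
$X_j=g(X_i)$, with $i\ne j$ and $g$ a polynomial commuting with an iterate of $f$. The finiteness of $\Gamma$ is also
recorded there.

\subsection{Stable points}
Dependence among the conjugates of a stable point is very restricted.

\begin{lemma}\label{lem:independent}
Let $\beta$ be stable and wandering. Any set of more than $(r-1)|\Gamma|$ conjugates of $\beta$ contains $r$ elements that
form an independent tuple.
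\end{lemma}

\begin{proof}
Fix $n_1\ge1$ such that $f^{(n_1)}$ commutes with all of $\Gamma$. For conjugates $x,y$ of $\beta$, write $x\sim y$ if
$y_n\in\Gamma x_n$ for some multiple $n$ of $n_1$. The same then holds for all larger multiples, so $\sim$ is an equivalence
relation. Since every $f^{(n)}$ is injective on the conjugates, each class has at most $|\Gamma|$ elements. It thus suffices
to show that a tuple $\bx$ of pairwise inequivalent conjugates is independent.

Suppose $\bx_n$ lies on a proper periodic subvariety. The images of this subvariety under $F$ are again proper and periodic,
so we may assume $n_1\mid n$. No coordinate of $\bx_n$ is periodic. Hence $x^{(j)}_n=g(x^{(i)}_n)$ for some $i\ne j$ and some
non-constant $g$ commuting with an iterate of $f$. The commutation implies $\hh\circ g=(\deg g)\,\hh$. The two coordinates
have the same positive canonical height, so $\deg g=1$. Then $x^{(i)}\sim x^{(j)}$, a contradiction.
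\end{proof}

Together with the two preceding sections, this gives a power saving for stable points.

\begin{proposition}\label{prop:key}
For $0<\eps\le1$ there are $\delta\in(0,1/4]$ and $c_6>0$ such that every stable wandering $\beta$ of degree $D$ with
$b(\beta)\le\delta$ satisfies
$$\hh(\beta)\ \ge\ \frac{c_6}{m(\beta)\,D^\eps}.$$
\end{proposition}

\begin{proof}
Choose $t\ge9$ so large that $r=\lfloor\binom t2/|\Gamma|\rfloor$ satisfies $r\ge2$ and $C_5t/r\le\eps/3$. Put
$\delta=1/(2r)$, and take $R$ from Proposition \ref{prop:conjugates}. Points of degree $D<R$ are covered by Northcott's
theorem.

If $D\ge R$, Proposition \ref{prop:conjugates} and Lemma \ref{lem:independent} give an independent $r$-tuple $\bx$ of
conjugates of $\beta$ with
$$[K(\bx):K]^{1/r}\ \le\ W:=R^2m(\beta)D^{\eps/3}.$$
We have $\sum_ib(x^{(i)})=rb(\beta)\le1/2$. So Proposition \ref{prop:tuples} gives
$r\hh(\beta)=\hh(\bx)\gg_\eps W^{-1-\eps/3}$. Finally $W^{1+\eps/3}\le R^3m(\beta)D^\eps$, because $m(\beta)\le D$.
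\end{proof}

\subsection{Arbitrary wandering points}

\begin{proof}[Proof of Theorem \ref{thm:power}]
We may assume $\eps\le1$. Take $\delta$ from Proposition \ref{prop:key}, and put $j=\lceil\log_de_\p(\alpha)\rceil$, so that
$d^j\le de_\p(\alpha)$. If $\hh(\alpha_j)\ge\min\{c_3,\delta/\kappa\}$, then $\hh(\alpha)\gg_\eps1/e_\p(\alpha)$, which
suffices. Otherwise $b(\alpha_j)\le\delta$ by Lemma \ref{lem:bad}, and $\beta=\alpha_{j+\nu}$ is stable by Lemma
\ref{lem:stable}. Since $K(\beta)\subseteq K(\alpha)$, Proposition \ref{prop:key} gives
\[\hh(\alpha)=d^{-j-\nu}\hh(\beta)\ \ge\ \frac{c_6}{d^{\nu+1}e_\p(\alpha)\,m(\alpha)\,D^\eps}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We may assume $\eps\le1/4$. Take $\delta$ and $c_6$ from Proposition \ref{prop:key} for $\eps/2$, and then $c_4$ and $C_4$
from Proposition \ref{prop:reduction}. Suppose $D\hh(\alpha)<c\le c_4$. We obtain a stable iterate $\beta$ with
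$K(\beta)=K_\infty$, $b(\beta)\le\delta$ and
\begin{equation}\label{eq:upper}
\hh(\beta)\ \le\ c\,C_4\,\frac{\log2D_\infty}{D_\infty}.
\end{equation}
Proposition \ref{prop:key} then gives
$$m(\beta)\ \ge\ \frac{c_6}{c\,C_4}\cdot\frac{D_\infty^{1-\eps/2}}{\log2D_\infty}\ >\ D_\infty^{1-\eps},$$
provided $c$ is small enough in terms of $\eps$. Let $E'/E$ be a full extension of degree $m(\beta)$ between $K$ and
$K_\infty$. Then $[K_\infty:E']\le D_\infty^{1/4}$.

Suppose $[K_\infty:E']>|\Gamma|$. By Lemma \ref{lem:independent}, two conjugates of $\beta$ over $E'$ form an independent
pair $\bx$, and $[K(\bx):K]\le D_\infty[K_\infty:E']\le D_\infty^{5/4}$. As $b(\beta)\le1/4$, Proposition \ref{prop:tuples}
applies with $r=2$ and $W=D_\infty^{5/8}$. It gives $\hh(\beta)\gg W^{-7/5}=D_\infty^{-7/8}$. For small $c$ this contradicts
\eqref{eq:upper}, whatever the value of $D_\infty$.
\end{proof}

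\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c$ be the minimum of the constant of Theorem \ref{thm:structure} for $\eps=1/2$ and the constant $c_4$ of Proposition
\ref{prop:reduction} for $\delta=1/4$. If $D\hh(\alpha)\ge c$ there is nothing to prove. Otherwise
$D_\infty\le m(\alpha)^2$ by Theorem \ref{thm:structure}. Applying Lemma \ref{lem:mello} to the iterate $\beta$ in
\eqref{eq:reduction}, we find
$$D\hh(\alpha)\ \ge\ \frac{\exp(-c_5\sqrt{\log2D_\infty})}{C_4\log2D_\infty}\ \ge\ c_1\exp\bigl(-c_2\sqrt{\log m(\alpha)}\bigr)$$
for suitable $c_1,c_2>0$.
\end{proof}

\section{Examples and sharpness}\label{sec:examples}

In this section we give classes of points for which the conjecture follows, and check that the exponents are best possible.
The polynomial $f$ is as in Theorem \ref{thm:main}.

\subsection{Points satisfying the conjecture}
The invariant $m(\alpha)$ is bounded in the following situations.

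\begin{corollary}\label{cor:examples}
Fix $t\ge4$. Inequality \eqref{eq:lehmer} holds, with a constant depending only on $K$, $f$ and $t$, for every wandering
$\alpha$ of either of the following kinds.
\begin{enumerate}[label=\rm(\alph*)]
\item The point $\alpha$ lies in a finite tower of extensions of $K$, each of which is abelian or has degree at most $t$.
\item The extension $K(\alpha)/K$ has no proper intermediate field (for instance, $D$ is prime), and its Galois group is
neither $A_D$ nor $S_D$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the Galois group of the tower embeds in an iterated wreath product of abelian groups and subgroups of $S_t$. Its
non-abelian simple sections are therefore sections of $S_t$, and so $m(\alpha)\le t$. In (b) we have $m(\alpha)=1$.
\end{proof}

Part (a) covers the field generated by all iterated preimages of all points of $K$ under all rational maps over $K$ of degree
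between $2$ and $t$, and also the maximal solvable extension of that field.

\subsection{Sharpness of the exponents}\label{sec:sharp}
Let $a\in K$ be wandering and let $f^{(n)}(\alpha)=a$. Then $\hh(\alpha)=d^{-n}\hh(a)$, while $D\le d^n$,
$e_\p(\alpha)\le e_0d^n$ and $m(\alpha)\le\max\{d,4\}$. So Corollary \ref{cor:examples}(a) is optimal up to the constant when
$t\ge d$, and the exponent of $e_\p(\alpha)$ in Theorem \ref{thm:power} cannot be lowered.

A second family does the same for $m(\alpha)$. For this family, Theorem \ref{thm:power} also gives information about Galois
groups.

\begin{corollary}\label{cor:galois}
Embed $\Kbar$ in $\CC$, and let $a$ be an integer larger than the diameter of the filled Julia set of $f$. For $n\ge1$, every
root $\alpha$ of $f^{(n)}(x)-x-a$ satisfies
$$0<\hh(\alpha)\ll_a d^{-n},\qquad e_\p(\alpha)=e_0,\qquad d^{(1-\eps)n}\ll_{a,\eps}m(\alpha)\le d^n.$$
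\end{corollary}

\begin{proof}
If $\alpha$ had finite orbit, both $\alpha$ and $\alpha_n=\alpha+a$ would lie in the filled Julia set, which is impossible.
Next, $d^n\hh(\alpha)=\hh(\alpha+a)\le\hh(\alpha)+O_a(1)$. The polynomial is monic and its derivative is $-1$ modulo $p$, so
$K(\alpha)/K$ is unramified above $\p$. The last claim follows from Theorem \ref{thm:power}, since $D\le d^n$.
\end{proof}

Thus points with nearly symmetric Galois group and height $O(1/D)$ do exist. The case left open by Theorem
\ref{thm:structure} therefore cannot be settled by a power saving of the kind used here.

\begin{thebibliography}{Dob}

\bibitem[AD]{AD} F.~Amoroso and S.~David, \emph{Le probl\`eme de Lehmer en dimension sup\'erieure}, J. reine angew. Math.
\textbf{513} (1999), 145--179.

\bibitem[AM]{AM} F.~Amoroso and D.~Masser, \emph{Lower bounds for the height in Galois extensions}, Bull. Lond. Math. Soc.
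\textbf{48} (2016), 1008--1012.

\bibitem[Bak]{Bak} M.~Baker, \emph{A lower bound for average values of dynamical Green's functions}, Math. Res. Lett.
\textbf{13} (2006), 245--257.

\bibitem[BR]{BR} M.~Baker and R.~Rumely, \emph{Equidistribution of small points, rational dynamics, and potential theory},
Ann. Inst. Fourier \textbf{56} (2006), 625--688.

\bibitem[Cha]{Cha} M.~Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation
alg\'ebrique}, Bull. Soc. Math. France \textbf{117} (1989), 305--318.

\bibitem[DM]{DM} J.~D.~Dixon and B.~Mortimer, \emph{Permutation Groups}, Grad. Texts in Math. 163, Springer, 1996.

\bibitem[Dob]{Dob} E.~Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial},
Acta Arith. \textbf{34} (1979), 391--401.

\bibitem[FP]{FP} A.~Ferraguti and C.~Pagano, \emph{$K^{\mathrm{ab}}$ has the Bogomolov property for canonical heights},
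arXiv:2609.24938.

\bibitem[GN]{GN} D.~Ghioca and K.~D.~Nguyen, \emph{Dynamical anomalous subvarieties: structure and bounded height theorems},
Adv. Math. \textbf{288} (2016), 1433--1462.

\bibitem[HS]{HS} P.~Habegger and H.~Schmidt, \emph{Dynamical canonical heights and finite trees}, arXiv:2608.00774.

\bibitem[KL]{KL} P.~Kleidman and M.~Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, London Math. Soc.
Lecture Note Ser. 129, Cambridge Univ. Press, 1990.

\bibitem[MS]{MS} A.~Medvedev and T.~Scanlon, \emph{Invariant varieties for polynomial dynamical systems}, Ann. of Math.
\textbf{179} (2014), 81--177.

\bibitem[Mel]{Mel} J.~Mello, \emph{Dobrowolski-type lower bounds for canonical heights of polynomials of Frobenius type},
arXiv:2611.32713.

\bibitem[Phi]{Phi} P.~Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France
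\textbf{114} (1986), 355--383.

\bibitem[Sil]{Sil} J.~H.~Silverman, \emph{The Arithmetic of Dynamical Systems}, Grad. Texts in Math. 241, Springer, 2007.

\end{thebibliography}
\end{document}
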